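\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Circle}{\mathbb{S}}
\newcommand{\Diff}{\mathcal{D}}
\newcommand{\rexp}{\mathfrak{exp}}

\begin{document}

\title[Geodesics and momentum]{Geodesics on the diffeomorphism group of the circle via conservation of momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Constantin and Kolev on the right-invariant $H^k$ metrics, $k\ge 1$, of the group of smooth orientation-preserving diffeomorphisms of the circle: the Riemannian exponential map is a smooth local diffeomorphism, and short geodesics minimize length. Both facts are deduced from the conservation of momentum, by one argument for all $k$, without the geodesic spray, the connection or the Gauss lemma.
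\end{abstract}
\maketitle

\section{Introduction}

Let $\Diff$ be the group of smooth orientation-preserving diffeomorphisms of the circle $\Circle$, with the right-invariant metric defined by the $H^k$ inner product, $k\ge1$. Constantin and Kolev \cite{ConKol03} showed that geodesics exist and depend smoothly on their initial data, that the Riemannian exponential map is a smooth local diffeomorphism, and that nearby points are joined by a shortest geodesic.\footnote{~These are Theorems 2, 3 and 4 in the arXiv version of \cite{ConKol03}. They appear below as Theorems \ref{existence}, \ref{chart} and \ref{minimal}.} None of this follows from general principles, since $\Diff$ is only a Fr\'echet manifold and the metric is weak.

Their proof follows the method of Ebin and Marsden \cite{EbiMar}. A commutator cancellation shows that the second order geodesic equation is smooth on each Sobolev completion of $\Diff$. Separate regularity arguments are then given for the flow, for the inverse of the exponential map and for its differential. The result was later sharpened to analyticity \cite{KLT} and extended to fractional orders \cite{EscKol}. The shortest route we know in the literature is to prove that the spray is smooth and then to apply a theorem of Bruveris \cite{Bru} on equivariant maps. Minimality requires more.\footnote{~The Gauss lemma controls the curves that stay in a normal neighborhood. For a weak metric, a very short curve can leave such a neighborhood, a case that the argument in \cite{ConKol03} does not address. For the $H^{1/2}$ metric the exponential map is a local diffeomorphism and yet geodesics are not globally minimizing, cf.\ \cite{EscKol}.} For $k\ge2$ one can use the strong Riemannian structure of the group of $H^k$ diffeomorphisms, cf.\ \cite{BruVia}. For $k=1$, Gallou\"et and Vialard \cite{GalVia} embed $\Diff$ in a space of maps into a cone and adapt an argument of Brenier for ideal fluids.

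Here we derive all three statements from the conservation of momentum. This law is a \emph{first order} differential equation on the single Banach space $C^{2k}(\Circle)$, whose smoothness involves no cancellation. It yields a local diffeomorphism of $C^{2k}(\Circle)$ that commutes with rotations, and the chain rule carries this map and its inverse over to $C^\infty(\Circle)$. For minimality we write a competing curve as the geodesic composed with a loop and expand a square. The conservation law turns the cross term into the mean velocity of the loop, which is quadratically small.

Two of these ideas are borrowed. Local existence was obtained from a transport law by Ebin \cite{Ebi} for ideal fluids; see \cite{BPV} for Sobolev metrics. The exchange of equivariance for regularity goes back to \cite{EbiMar}, and Bruveris \cite{Bru} applied it to the inverse of the exponential map. Lemma \ref{rotation} is an elementary variant of his theorem, which we prove in full. Our contribution is to combine the two, so that the spray is never needed, and to give the proof of minimality, which we have not found elsewhere.\footnote{~Its infinitesimal version is the familiar expression of the index form through the adjoint action and the initial momentum, see \cite{MisPre,LLP}.}

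Section 2 fixes the notation. Section 3 treats the existence of geodesics and the exponential map, and Section 4 the minimizing property. In Section 5 we comment on the hypotheses.

\section{The group and its metric}

We identify $\Circle$ with $\mathbb{R}/\mathbb{Z}$ and write $C^n$ for the Banach space of real functions of class $C^n$ and period one, with the norm $\norm{f}_{C^n}=\max_{j\le n}\sup\abs{\partial_x^jf}$. These norms define the topology of $C^\infty=\bigcap_n C^n$. A map between open subsets of Fr\'echet spaces is smooth if its iterated directional derivatives exist and are jointly continuous \cite{Ham}. In particular, a map that is smooth for the $C^n$ norm (on both source and target) for every large $n$ is smooth for the $C^\infty$ topology.

An element of $\Diff$ has a lift $\varphi=Id+f$ with $f\in C^\infty$ and $f_x>-1$, where $f$ is determined up to an additive integer. The functions $f\in C^\infty$ with $\norm{f}_{C^1}<1/2$ form a chart around $Id$, and $T_{Id}\Diff=C^\infty$. Curves issuing from $Id$ will always be lifted continuously with $f(0)=0$.

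Fix $k\ge1$ and put
\begin{equation*}
\langle u,v\rangle=\sum_{i=0}^k\int_\Circle \partial_x^iu\;\partial_x^iv\,dx=\int_\Circle Au\cdot v\,dx,\qquad A=\sum_{i=0}^k(-1)^i\partial_x^{2i},
\end{equation*}
with associated norm $\norm{\cdot}$. The operator $A:C^{2k}\to C^0$ is an isomorphism.\footnote{~Given $g\in C^0$, Fourier series provide a unique solution $u\in H^{2k}(\Circle)\subset C^{2k-1}$ of $Au=g$, and the equation then shows that $\partial_x^{2k}u$ is continuous.} For the right-invariant metric, a piecewise $C^1$-curve $\varphi:[0,1]\to\Diff$ with Eulerian velocity $u=\varphi_t\circ\varphi^{-1}$ has length $\int_0^1\norm{u}\,dt$. As in \cite{ConKol03}, a geodesic is a $C^2$-curve that satisfies\footnote{~This is the Euler--Lagrange equation of the energy $\frac12\int\norm{u}^2dt$. For a variation with $\varphi_s=\xi\circ\varphi$ one has $u_s=\xi_t+u\xi_x-u_x\xi$, so that the first variation with fixed endpoints is $-\iint(m_t+um_x+2u_xm)\,\xi\,dx\,dt$.}
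\begin{equation}\label{Euler}
m_t+um_x+2u_xm=0,\qquad m=Au.
\end{equation}
Right translations do not change $u$, so they preserve lengths and geodesics. Geodesics have constant speed, because
\begin{equation*}
\frac{d}{dt}\norm{u}^2=2\int_\Circle um_t\,dx=-2\int_\Circle(u^2m)_x\,dx=0.
\end{equation*}

We shall use two classical theorems on Banach spaces \cite[Chapters I and IV]{Lan}. The first is the inverse function theorem: a smooth map whose differential at a point is an isomorphism is a smooth diffeomorphism near that point. The second is the Cauchy--Lipschitz theorem: if $F$ is smooth on an open set, the problem $f_t=F(f,y)$, $f(0)=0$, has a unique maximal solution $f(t;y)$ for each admissible value of the parameter $y$, and $(t,y)\mapsto f(t;y)$ is a smooth map with open domain.

\section{Geodesics and the exponential map}

Along any $C^2$-curve in $\Diff$ we have $\varphi_t=u\circ\varphi$ and $\varphi_{tx}=\varphi_x\cdot u_x\circ\varphi$, whence
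\begin{equation*}
\partial_t\bigl(\varphi_x^2\cdot m\circ\varphi\bigr)=\varphi_x^2\cdot(m_t+um_x+2u_xm)\circ\varphi .
\end{equation*}
Thus a curve with $\varphi(0)=Id$ and $\varphi_t(0)=u_0$ is a geodesic \emph{if and only if} it conserves the momentum, that is,
\begin{equation}\label{momentum}
\varphi_x^2\cdot(Au)\circ\varphi=Au_0\qquad\text{for all }t.
\end{equation}
Write $\varphi=Id+f$. Since $g_x\circ\varphi=\varphi_x^{-1}\,\partial_x(g\circ\varphi)$ for every function $g$, and $u\circ\varphi=f_t$, relation \eqref{momentum} reads
\begin{equation}\label{firstorder}
M(f)\,f_t=Au_0,\qquad M(f)=(1+f_x)^2\sum_{i=0}^k(-1)^i\Bigl(\frac{1}{1+f_x}\,\partial_x\Bigr)^{2i}.
\end{equation}

\begin{thm}\label{existence}
Let $k\ge1$. There is a $\delta>0$ such that, for every $u_0\in C^\infty$, a unique geodesic $\varphi(t;u_0)$ with $\varphi(0)=Id$ and $\varphi_t(0)=u_0$ exists on the interval $\abs{t}\,\norm{u_0}_{C^{2k}}<\delta$. The map $(t,u_0)\mapsto\varphi(t;u_0)\in\Diff$ is smooth.
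\end{thm}

The passage from $C^{2k}$ to $C^\infty$ rests on the following observation about the rotations $\tau_sh=h(\cdot+s)$, $s\in\mathbb{R}$.

\begin{lem}\label{rotation}
Let $V\subset C^n$ be open and invariant under rotations, and let $F:V\to C^n$ be a smooth map that commutes with rotations. Then $F$ restricts to a smooth map from $V\cap C^\infty$ to $C^\infty$.
\end{lem}

\begin{proof}
A function $h\in C^n$ belongs to $C^{n+1}$ exactly when $s\mapsto\tau_sh$ is differentiable at $s=0$ as a curve in $C^n$, and the derivative is then $h_x$. For $h\in V\cap C^{n+1}$, the chain rule applied to $\tau_sF(h)=F(\tau_sh)$ therefore gives $F(h)\in C^{n+1}$ and
\begin{equation*}
\partial_x\bigl(F(h)\bigr)=DF(h)\,h_x .
\end{equation*}
Both $F(h)$ and $DF(h)\,h_x$ are smooth functions of $h\in V\cap C^{n+1}$ with values in $C^n$. As $g\mapsto(g,g_x)$ identifies $C^{n+1}$ with a closed subspace of $C^n\times C^n$, the map $F:V\cap C^{n+1}\to C^{n+1}$ is smooth. It satisfies the hypotheses of the lemma with $n+1$ in place of $n$. By induction, $F:V\cap C^j\to C^j$ is smooth for every $j\ge n$.
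\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
On the ball $\norm{f}_{C^{2k}}<1/2$, the function $(1+f_x)^{-1}$ depends smoothly on $f$ as an element of the Banach algebra $C^{2k-1}$. Hence the operator $(1+f_x)^{-1}\partial_x$ depends smoothly on $f$ in $\mathcal{L}(C^{j+1},C^j)$ for $0\le j<2k$, and so does $M(f)$ in $\mathcal{L}(C^{2k},C^0)$. Since $M(0)=A$ is an isomorphism, $M(f)^{-1}$ exists and is smooth in $f$ on a ball $B\subset C^{2k}$ centered at $0$, of radius at most $1/2$. In $B$, equation \eqref{firstorder} becomes
\begin{equation}\label{ODE}
f_t=M(f)^{-1}Au_0,\qquad f(0)=0,
\end{equation}
with a right-hand side that is smooth in $(f,u_0)\in B\times C^{2k}$. Let $f(t;u_0)$ be its maximal solution. For $u_0=0$ this solution is zero for all time, so
\begin{equation*}
E(u_0)=f(1;u_0)\in B
\end{equation*}
is defined and smooth on some ball $V=\set{u_0\in C^{2k};\ \norm{u_0}_{C^{2k}}<\delta}$.

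Uniqueness for \eqref{ODE} has two consequences. First, the right-hand side is linear in $u_0$, so rescaling time gives
\begin{equation}\label{homogeneity}
f(t;u_0)=E(tu_0)\qquad\text{whenever }tu_0\in V.
\end{equation}
Second, the rotations preserve $B$ and $V$ and satisfy $\tau_sA=A\tau_s$ and $\tau_sM(f)=M(\tau_sf)\tau_s$, so $E$ commutes with them. By Lemma \ref{rotation}, $E$ is smooth from $V\cap C^\infty$ to $C^\infty$. For $u_0\in C^\infty$, the curve
\begin{equation}\label{formula}
\varphi(t;u_0)=Id+E(tu_0)
\end{equation}
thus lies in $\Diff$ and is smooth in $(t,u_0)$. Its initial velocity is $M(0)^{-1}Au_0=u_0$ and it satisfies \eqref{firstorder}, so it is a geodesic.

Finally, suppose that two geodesics have the same position $\eta$ and the same velocity at some time. After a shift of time and a right translation by $\eta^{-1}$, both solve the same problem \eqref{ODE} for small $\abs{t}$, and so they coincide there. The set of times at which their positions and velocities agree is therefore open. It is also closed, which proves uniqueness.
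\end{proof}

The number $\delta$ may be decreased at will. The Riemannian exponential map $\rexp(u_0)=\varphi(1;u_0)$ is defined on the open set
\begin{equation*}
\mathcal{W}=V\cap C^\infty=\set{u_0\in C^\infty;\ \norm{u_0}_{C^{2k}}<\delta},
\end{equation*}
and by \eqref{formula} its expression in the chart around $Id$ is $E$.

\begin{thm}\label{chart}
Let $k\ge1$. For all sufficiently small $\delta>0$, the map $\rexp$ is a smooth diffeomorphism from the neighborhood $\mathcal{W}$ of $0$ in $T_{Id}\Diff$ onto an open neighborhood $\mathcal{U}$ of $Id$ in $\Diff$.
\end{thm}

\begin{proof}
By \eqref{homogeneity} we have $DE(0)\,u_0=f_t(0;u_0)=u_0$ for every $u_0\in C^{2k}$. So for small $\delta$ the inverse function theorem makes $E$ a smooth diffeomorphism from $V$ onto an open subset $O$ of $C^{2k}$. Since $E$ commutes with rotations, $O$ is invariant and $E^{-1}$ commutes with rotations too. Lemma \ref{rotation}, applied to $E$ and to $E^{-1}$, shows that they restrict to mutually inverse smooth maps between $V\cap C^\infty$ and $O\cap C^\infty$.
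\end{proof}

\section{Short geodesics are length minimizing}

From now on $\delta$ is as in Theorem \ref{chart}, and so small that
\begin{equation}\label{small}
\norm{Au_0}_{C^0}\le\frac{1}{1200},\qquad u_0\in\mathcal{W}.
\end{equation}
We begin by showing that the mean velocity of a loop is of second order in the size of the loop.

\begin{lem}\label{loop}
Let $\chi:[0,1]\to\Diff$ be a piecewise $C^1$-curve with $\chi(0)=\chi(1)=Id$, and let $w=\chi_t\circ\chi^{-1}$. Then
\begin{equation*}
\norm{\int_0^1w\,dt}_{L^1}\le3d^2,\qquad\text{where}\quad d=\int_0^1\bigl(\norm{w}_{C^0}+\norm{w_x}_{L^1}\bigr)\,dt .
\end{equation*}
\end{lem}

\begin{proof}
The lifted curve satisfies $\abs{\chi(t,x)-x}\le d$, and $\chi(1,x)=x+n$ for some integer $n$. Hence $\abs{n}\le n^2\le d^2$. Since $\int_0^1w(t,\chi(t,x))\,dt=n$, we get
\begin{align*}
\abs{\int_0^1w(t,x)\,dt}&\le\abs{n}+\int_0^1\abs{w(t,x)-w(t,\chi(t,x))}\,dt\\
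&\le d^2+\int_0^1\int_{-d}^{d}\abs{w_x(t,x+y)}\,dy\,dt .
\end{align*}
The integral of the last term over $x\in\Circle$ is $2d\int_0^1\norm{w_x}_{L^1}\,dt\le2d^2$.
\end{proof}

\begin{thm}\label{minimal}
Let $k\ge1$ and let $\eta,\varphi\in\Diff$ satisfy $\varphi\circ\eta^{-1}\in\mathcal{U}$. There is exactly one geodesic $\alpha:[0,1]\to\mathcal{U}\circ\eta$ from $\eta$ to $\varphi$. Every piecewise $C^1$-curve in $\Diff$ from $\eta$ to $\varphi$ is at least as long as $\alpha$, and one of the same length is a monotone reparametrization of $\alpha$.
\end{thm}

\begin{proof}
By right invariance we may take $\eta=Id$. Write $\varphi=\rexp(u_0)$ with $u_0\in\mathcal{W}$. The geodesic $\alpha(t)=\rexp(tu_0)$ stays in $\mathcal{U}$ and has constant speed $r=\norm{u_0}$. Let $\gamma:[0,1]\to\mathcal{U}$ be any geodesic from $Id$ to $\varphi$, with initial velocity $b$. Then $\rexp^{-1}(\gamma(t))=tb$ as long as $tb\in\mathcal{W}$. If $b\notin\mathcal{W}$, this identity extends by continuity to $t_0=\delta/\norm{b}_{C^{2k}}\le1$, which is absurd because $t_0b\notin\mathcal{W}$. So $b\in\mathcal{W}$, and therefore $b=u_0$ and $\gamma=\alpha$.

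Now let $\psi:[0,1]\to\Diff$ be a piecewise $C^1$-curve from $Id$ to $\varphi$, with Eulerian velocity $v$ and length $L$. If $L=0$, then $u_0=0$ and there is nothing to prove. Otherwise we run along $\alpha$ at the pace of $\psi$, by setting
\begin{equation*}
\theta(t)=\frac1L\int_0^t\norm{v}\,ds,\qquad\beta(t)=\alpha(\theta(t)).
\end{equation*}
Denote by $u(t)$ the Eulerian velocity of $\alpha$ at time $\theta(t)$, so that $\norm{u}=r$ and $\beta_t=\theta'\,u\circ\beta$. We measure the deviation of $\psi$ from $\beta$ by
\begin{equation*}
z=v-\theta'u,\qquad Z=\int_0^1\norm{z}\,dt .
\end{equation*}
Expanding the square in $\norm{z+\theta'u}^2=L^2\theta'^2$ gives
\begin{equation*}
\norm{z}^2=\theta'p,\qquad\text{where}\quad p=\theta'(L^2-r^2)-2\langle u,z\rangle .
\end{equation*}
We have $p\ge0$: this is clear where $\theta'>0$, and where $\theta'=0$ all of $v$, $z$ and $p$ vanish. As $\int_0^1\theta'\,dt=1$, the Cauchy--Schwarz inequality yields
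\begin{equation}\label{square}
Z^2\le\int_0^1p\,dt=L^2-r^2-2\int_0^1\langle u,z\rangle\,dt .
\end{equation}

To estimate the last term, consider the loop $\chi=\beta^{-1}\circ\psi$. Differentiating $\psi=\beta\circ\chi$ with respect to $t$, we find that its Eulerian velocity is
\begin{equation*}
w=\frac{z\circ\beta}{\beta_x}.
\end{equation*}
A change of variables and the conservation law \eqref{momentum} give
\begin{equation}\label{cross}
\langle u,z\rangle=\int_\Circle(Au)\circ\beta\cdot z\circ\beta\cdot\beta_x\,dx=\int_\Circle Au_0\cdot w\,dx ,
\end{equation}
where the factor $Au_0$ does not depend on $t$. Since $\beta-Id\in B$, we have $\beta_x>1/2$ and $\abs{\beta_{xx}}<1/2$. Moreover $\norm{z_x}_{L^1}\le\norm{z}$ and $\norm{z}_{C^0}\le\norm{z}_{L^1}+\norm{z_x}_{L^1}\le2\norm{z}$. From $w_x=z_x\circ\beta-(z\circ\beta)\,\beta_{xx}/\beta_x^2$ we therefore obtain
\begin{equation*}
\norm{w}_{C^0}+\norm{w_x}_{L^1}\le2\norm{z}_{C^0}+2\norm{z_x}_{L^1}+2\norm{z}_{C^0}\le10\norm{z}.
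\end{equation*}
So $d\le10Z$ in Lemma \ref{loop}. Together with \eqref{cross} and \eqref{small}, the lemma gives
\begin{equation*}
2\abs{\int_0^1\langle u,z\rangle\,dt}\le2\norm{Au_0}_{C^0}\norm{\int_0^1w\,dt}_{L^1}\le\frac{2\cdot300}{1200}\,Z^2=\frac{Z^2}{2}.
\end{equation*}
Inserting this in \eqref{square}, we arrive at
\begin{equation}\label{excess}
L^2\ge r^2+\frac{Z^2}{2}.
\end{equation}
Thus $L\ge r$. If $L=r$, then $z=0$, so $w=0$ and $\chi\equiv Id$. This means that $\psi(t)=\alpha(\theta(t))$.
\end{proof}

\section{Comments}

The existence time and the neighborhood $\mathcal{W}$ are controlled by the $C^{2k}$ norm, which is weaker than the $H^{2k+1}$ norm used in \cite{ConKol03}. The proof of Theorem \ref{minimal} places no restriction on the competing curve, which may leave $\mathcal{U}$ or lie in another homotopy class, and \eqref{excess} bounds its excess length from below.

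The hypothesis $k\ge1$ is used once for each of the two main conclusions. In Section 3 it ensures that $M(f)$, which involves $f_x$, is defined for $f\in C^{2k}$. In Section 4 it ensures that the metric controls $\norm{z_x}_{L^1}$. For $k=0$ both conclusions fail: the exponential map is not a local $C^1$-diffeomorphism \cite{ConKol02}, and the geodesic distance vanishes identically \cite{MicMum}.

\end{document}
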